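\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cqg}{\mathrm{CQG}}
\newcommand{\cstarqg}{\mathrm{C}^*\mathrm{QG}}
\newcommand{\bC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}

\title{An elementary approach to the categories\\ of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu proved that CQG algebras form a locally finitely presentable category, and that the category of $C^*$-algebraic compact quantum groups satisfies the hypotheses of the special adjoint functor theorem. We derive both statements directly from the definitions. The first comes from truncating the multiplication table of a CQG algebra. The second comes from forming colimits in unital $C^*$-algebras, which reduces the surjectivity of epimorphisms to an argument with a single Hilbert space reflection. The Haar state, Peter--Weyl theory, the free unitary quantum groups and reduced $C^*$-completions are not used.
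\end{abstract}

\noindent {\em Keywords: compact quantum group, CQG algebra, presentable category, SAFT category, epimorphism}

\tableofcontents

\section*{Introduction}

A compact quantum group can be described by a $C^*$-algebra of ``continuous functions'', following Woronowicz \cite{Wor87,Wor98}, or by a Hopf $*$-algebra of ``representative functions'', following Dijkhuizen and Koornwinder \cite{DK94}. This gives two categories, $\cstarqg$ and $\cqg$. Wang \cite{Wan95} constructed coproducts and certain other colimits in them. Chirvasitu \cite{Chi15} then obtained limits, cofree objects and Bohr compactifications all at once, as consequences of the following two-part result:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\cqg$ is (locally) finitely presentable;
\item $\cstarqg$ is SAFT, that is, it is cocomplete and co-wellpowered and has a generating set.
\end{enumerate}
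Our purpose is to give a shorter and more elementary proof of both parts.

The only earlier proof known to us is the original one, which later work such as \cite{Chi23} quotes. (Our comparisons are with the arXiv version of \cite{Chi15}.) For (a), it decomposes a CQG algebra into matrix coalgebras and uses the positive matrices implementing the squared antipode to map the free unitary algebras $A_u(Q)$ of \cite{VDW96} into it. It then builds a coequalizer presentation by coproducts of these, and applies a recognition theorem for presentable categories \cite[1.11]{AR94}. For (b), it transports the $A_u(Q)$ to $\cstarqg$, where they generate by Woronowicz's theorem on the dense Hopf $*$-subalgebra. The hardest step, that epimorphisms are onto, also uses the functorial properties of reduced quantum groups \cite{BKQ11}, a bimodule splitting for cosemisimple Hopf algebras \cite{Chi14}, and the structure of amalgamated free products.

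None of these tools is needed. For (a), we take a finite-dimensional self-adjoint subcoalgebra as a space of generators and impose all relations of degree at most two that hold among its elements. The result is again a CQG algebra, and the original algebra is the filtered colimit of these truncations. For (b), the separable objects generate. Moreover, since pushouts in $\cstarqg$ are pushouts of unital $C^*$-algebras, an epimorphism in $\cstarqg$ is an epimorphism of unital $C^*$-algebras. Those are onto by a theorem of Reid \cite{Rei70}, which we reprove in a few lines with the reflection used by Hofmann and Neeb \cite{HN95}.

Several of the remaining ingredients are also borrowed. That colimits are formed at the level of algebras is in \cite{Wan95,Chi15}, and our verification of the density conditions uses a computation from \cite[\S 3]{MVD98}. Proposition~\ref{prop.small} is the argument given in \cite[\S 2]{Chi15} for $A_u(Q)$, in its natural generality; the full multiplication table appears in that section too. The tensor bialgebra on a coalgebra is classical (see \cite{Tak71}), as is the closing-off construction of separable subalgebras (see \cite[II.8.5]{Bla06}). For the comparison of Hopf algebra epimorphisms with algebra epimorphisms see \cite{Chi10}, and for surjectivity of epimorphisms in categories of equivariant $C^*$-algebras see \cite{Chi24}.

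The material is arranged in four sections.

Section~\ref{se.prel} gives the definitions, lists the textbook facts about $C^*$-algebras that we use, and proves two small lemmas on unitary matrices.

Section~\ref{se.cqg} proves (a), as Theorem~\ref{th.cqg}.

Section~\ref{se.cstar} proves (b), as Theorem~\ref{th.cstar}, without using (a) or CQG algebras.

Section~\ref{se.appl} is not part of either proof. It recalls how adjoints and limits follow, and adds that $\cstarqg$ is in fact $\aleph_1$-presentable.

\section{Preliminaries}\label{se.prel}

Algebras are complex and unital. Subalgebras, representations and (anti-)multiplicative maps respect the unit. The symbol $\otimes$ denotes the minimal tensor product of $C^*$-algebras, and the algebraic one otherwise. Basic Hopf algebra terminology is as in \cite{Swe69}. We write $\Delta(x)=x_1\otimes x_2$, and recall that bialgebra maps between Hopf algebras automatically preserve antipodes.

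\subsection{Compact quantum groups}

Given a $C^*$-algebra $A$ and a $*$-homomorphism $\Delta:A\to A\otimes A$, let $L(A)$ and $R(A)$ be the closed linear spans of $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes 1)$ respectively.

\begin{definition}
The objects of $\cstarqg$, called {\em compact quantum groups}, are the pairs $(A,\Delta)$ with $\Delta$ coassociative and $L(A)=R(A)=A\otimes A$. The morphisms are the $*$-homomorphisms $f$ with $\Delta f=(f\otimes f)\Delta$.
\end{definition}

The zero algebra satisfies this definition and counts as an object; Remark~\ref{rem.zero} explains why it has to. Since $L(A)(1\otimes A)\subseteq L(A)$ and $R(A)(A\otimes 1)\subseteq R(A)$, the two density conditions are equivalent to
\begin{equation}\label{eq.dense}
a\otimes 1\in L(A)\quad\text{and}\quad 1\otimes a\in R(A)\qquad\text{for all }a\in A.
\end{equation}

Besides the Hahn--Banach theorem, Section~\ref{se.cstar} relies on the following standard facts \cite{Bla06,Tak02}.
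\begin{enumerate}
\renewcommand{\labelenumi}{(C\arabic{enumi})}
\item Every small diagram of $C^*$-algebras has a colimit, in which the images of the terms generate a dense subalgebra. It is the separated completion of the algebraic colimit for the largest $C^*$-seminorm.
\item A $*$-homomorphism has closed range, and a tensor product of injective $*$-homomorphisms is injective.
\item Every bounded functional on a $C^*$-algebra has the form $\langle\pi(\cdot)\xi,\eta\rangle$ for a representation $\pi$ on a Hilbert space. (Write it as a combination of positive functionals and add their GNS representations.)
\end{enumerate}

\subsection{CQG algebras}

A {\em $*$-bialgebra} is a bialgebra and a $*$-algebra for which $\Delta$ and $\varepsilon$ are $*$-homomorphisms. It is a {\em Hopf $*$-algebra} if it has an antipode $S$. A square matrix $u=(u_{ij})$ over it is a {\em coefficient matrix} if
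\[
\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj},\qquad \varepsilon(u_{ij})=\delta_{ij}.
\]
Linear maps act on matrices entrywise, and $u^*$ is the matrix with $(i,j)$ entry $u_{ji}^*$. On the entries of a coefficient matrix the antipode axiom reads $S(u)u=1=uS(u)$. In particular $S(u)=u^*$ when $u$ is unitary.

\begin{definition}
The objects of $\cqg$, called {\em CQG algebras}, are the Hopf $*$-algebras spanned by the entries of their unitary coefficient matrices. The morphisms are the maps of Hopf $*$-algebras.
\end{definition}

The next two lemmas are well known (compare \cite[\S 2]{DK94}). We prove them to make it plain that only linear algebra is involved.

\begin{lemma}\label{le.gen}
Let $A$ be a $*$-bialgebra with a linear anti-multiplicative map $S:A\to A$. If $A$ is generated as an algebra by entries of unitary coefficient matrices $u$ with $S(u)=u^*$, then it is a CQG algebra with antipode $S$.
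\end{lemma}
\begin{proof}
If $u$ and $v$ are such matrices, then so is $(u_{ij}v_{kl})_{ik,jl}$. Indeed, it is a coefficient matrix, it is the product of the unitaries $(u_{ij}\delta_{kl})$ and $(\delta_{ij}v_{kl})$, and $S(u_{ij}v_{kl})=(u_{ji}v_{lk})^*$. The $1\times 1$ matrix $(1)$ also qualifies. So the entries of such matrices span $A$, and on them the antipode axiom is just unitarity.
\end{proof}

\begin{lemma}\label{le.sub}
Every non-zero finite-dimensional subcoalgebra $V$ of a CQG algebra $A$ is the span of the entries of a unitary coefficient matrix.
\end{lemma}
\begin{proof}
Taking a block diagonal sum, choose a unitary coefficient matrix $u\in M_n(A)$ whose entries span a space containing $V$. The map $\varphi\mapsto\varphi(u)$ is a homomorphism from the convolution algebra of linear functionals on $A$ to $M_n(\bC)$. Its image $M$ is closed under adjoints, because $\varphi(u)^*=\psi(u)$ for $\psi(a)=\overline{\varphi(S(a)^*)}$. The annihilator $V^\perp$ is an ideal, so its image is an ideal of the finite-dimensional $C^*$-algebra $M$, and equals $(1-p)M$ for a central projection $p$.

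As $p$ commutes with every $\varphi(u)$, it commutes with $u$. After a unitary change of basis we have $p=1\oplus 0$ and $u=v\oplus w$, with $v$ a unitary coefficient matrix. Now $\varphi(v)=0$ if and only if $\varphi$ agrees on the entries of $u$ with a member of $V^\perp$, that is, if and only if $\varphi\in V^\perp$. Hence the entries of $v$ span $V$.
\end{proof}

\subsection{Presentable and SAFT categories}

We use the terminology of \cite{Chi15}; general references are \cite{AR94,ML98}. A category is {\em cocomplete} if it has all small colimits. A {\em filtered} colimit is one indexed by a poset whose finite subsets have upper bounds.

\begin{definition}\label{def.pres}
An object $P$ of a category $\mathcal C$ is {\em finitely presentable} if the canonical map $\varinjlim\mathcal C(P,B_j)\to\mathcal C(P,\varinjlim B_j)$ is bijective for all filtered colimits. The category is {\em finitely presentable} if it is cocomplete and all its objects are filtered colimits of members of a fixed set of finitely presentable objects.
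\end{definition}

\begin{definition}
A set of objects {\em generates} a category if any two distinct parallel arrows can be told apart by precomposing with an arrow out of one of those objects. A category is {\em co-wellpowered} if the epimorphisms out of any given object form a set up to isomorphism. It is {\em SAFT} if it is cocomplete and co-wellpowered and has a generating set.
\end{definition}

\section{CQG algebras form a finitely presentable category}\label{se.cqg}

Here is the algebraic half of Chirvasitu's result \cite[\S 2]{Chi15}.

\begin{theorem}\label{th.cqg}
$\cqg$ is a finitely presentable category.
\end{theorem}

We verify Definition~\ref{def.pres} as it stands, beginning with colimits.

\begin{proposition}\label{prop.colim}
Every small diagram in $\cqg$ has a colimit, whose underlying algebra is the colimit of the underlying algebras.
\end{proposition}
\begin{proof}
Let $\iota_j:A_j\to A$ be the colimit of algebras; the images of the $\iota_j$ generate $A$. The universal property gives multiplicative maps $\Delta:A\to A\otimes A$ and $\varepsilon:A\to\bC$, and anti-multiplicative maps $S,*:A\to A$, such that every $\iota_j$ respects all four operations. (For $S$ and $*$, map into the opposite algebra of $A$ and into the complex conjugate of that algebra.)

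Each remaining axiom of a $*$-bialgebra equates two multiplicative or two anti-multiplicative maps, so it holds because it holds on generators. By Lemma~\ref{le.gen}, $A$ is a CQG algebra. Given a cocone $A_j\to B$ in $\cqg$, the induced algebra map $A\to B$ respects the four operations, again because it does so on generators.
\end{proof}

Call a CQG algebra {\em finitely presented} if its underlying algebra can be defined by finitely many generators and relations.

\begin{proposition}\label{prop.small}
A finitely presented CQG algebra $P$ is a finitely presentable object of $\cqg$.
\end{proposition}
\begin{proof}
Let $\iota_j:B_j\to B$ be a filtered colimit in $\cqg$. By Proposition~\ref{prop.colim} it is a filtered colimit of algebras, hence of vector spaces. So any finitely many elements of $B$ come from one $B_j$, and an element of $B_j$ that vanishes in $B$ vanishes at some later stage. The same is true of an element of $B_j\otimes B_j$ that vanishes in $B\otimes B$, since its vanishing follows from finitely many bilinearity relations.

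Let $f:P\to B$ be a morphism. Lift the images of the generators to some $B_j$, and increase $j$ until the relations hold. This gives an algebra map $g:P\to B_j$ with $\iota_jg=f$, and $g$ preserves the counit because $\iota_j$ and $f$ do. It is a morphism in $\cqg$ as soon as
\[
g(x^*)=g(x)^*,\qquad \Delta g(x)=(g\otimes g)\Delta(x)
\]
for each generator $x$. These finitely many equations become true in $B$ and $B\otimes B$, so they hold after increasing $j$ once more. Finally, two lifts of $f$ agree on the generators, and hence everywhere, at some later stage.
\end{proof}

The main point is that there are enough such objects.

\begin{proposition}\label{prop.trunc}
Every CQG algebra $A$ is a filtered colimit of finitely presented CQG algebras.
\end{proposition}
\begin{proof}
Consider the finite-dimensional subcoalgebras $V\subseteq A$ that contain $1$ and are closed under $*$. The sum of two of them is another. Their union is $A$, because the entries of a coefficient matrix, their adjoints and $1$ span one. By Lemma~\ref{le.sub}, each such $V$ is spanned by the entries of a unitary coefficient matrix $v$. Since $S(v)=v^*$, it is also closed under $S$.

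Let $T$ be the tensor algebra of $V$, and write $[x]$ for the generator corresponding to $x\in V$. The formulas
\[
\Delta[x]=[x_1]\otimes[x_2],\qquad \varepsilon[x]=\varepsilon(x),\qquad [x]^*=[x^*],\qquad S[x]=[Sx]
\]
make $T$ a $*$-bialgebra with a linear anti-multiplicative map $S$. The algebra map $e:T\to A$, $[x]\mapsto x$, respects all four operations. Put
\[
W=\bC\oplus V\oplus(V\otimes V)\subseteq T,\qquad K=W\cap\ker e,\qquad A_V=T/(K).
\]
The algebra $A_V$ is finitely presented, as $V$ and $K$ are finite-dimensional.

The space $W$ is a subcoalgebra closed under $*$ and $S$. Hence $K$ is closed under $*$ and $S$ and is killed by $\varepsilon$, and
\[
\Delta(K)\subseteq (W\otimes W)\cap\ker(e\otimes e)=K\otimes W+W\otimes K.
\]
The four operations therefore descend to $A_V$. The entries of the coefficient matrix $[v]=([v_{ij}])$ generate $A_V$, and $S[v]=[v]^*$. Moreover $[v]$ is unitary over $A_V$, because unitarity is expressed by relations of degree two that hold in $A$. By Lemma~\ref{le.gen}, $A_V$ is a CQG algebra.

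Inclusions $V\subseteq V'$ induce morphisms $A_V\to A_{V'}$, compatible with the morphisms $A_V\to A$ induced by $e$. Given a cocone of algebra maps $h_V:A_V\to B$, the only possible factorization through $A$ is the well-defined linear map $h(x)=h_V([x])$, where $V\ni x$. It is an algebra map, because $[1]=1$ and $[x][y]=[xy]$ in $A_V$ whenever $V$ contains $x$, $y$ and $xy$. So $A$ is the colimit of the algebras $A_V$. By Proposition~\ref{prop.colim} the canonical morphism $\varinjlim A_V\to A$ in $\cqg$ is bijective, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.cqg}]
Finitely presented CQG algebras have countable dimension, so they form a set up to isomorphism. Propositions~\ref{prop.colim}, \ref{prop.small} and \ref{prop.trunc} are then the three requirements of Definition~\ref{def.pres}.
\end{proof}

\section{The \texorpdfstring{$C^*$}{C*}-algebraic category is SAFT}\label{se.cstar}

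We turn to the analytic half \cite[\S 3]{Chi15}.

\begin{theorem}\label{th.cstar}
$\cstarqg$ is a SAFT category.
\end{theorem}

Colimits again come first.

\begin{proposition}\label{prop.ccolim}
Every small diagram in $\cstarqg$ has a colimit, whose underlying $C^*$-algebra is the colimit of the underlying $C^*$-algebras.
\end{proposition}
\begin{proof}
Let $\iota_j:A_j\to A$ be the colimit from (C1). The maps $(\iota_j\otimes\iota_j)\Delta$ form a cocone, and so induce $\Delta:A\to A\otimes A$. Coassociativity can be checked on the images of the $\iota_j$, where it holds. For the same reason, the $*$-homomorphism $A\to B$ induced by a cocone in $\cstarqg$ respects $\Delta$.

It remains to check \eqref{eq.dense}. The elements $a$ with $a\otimes 1\in L(A)$ form a closed subspace containing $1$ and every $\iota_j(A_j)$. If $b$ belongs to this subspace, then for all $x,y\in A$
\[
\Delta(x)(1\otimes y)(b\otimes 1)=\Delta(x)(b\otimes 1)(1\otimes y)\in\Delta(x)L(A)(1\otimes y)\subseteq L(A).
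\]
Thus $L(A)(b\otimes 1)\subseteq L(A)$. The subspace is therefore closed under products, and so is all of $A$. The argument for $R(A)$ is symmetric.
\end{proof}

The generating set will consist of the separable objects.

\begin{proposition}\label{prop.sep}
Every countable subset of a compact quantum group $A$ lies in a separable $C^*$-subalgebra which is a compact quantum group under the restriction of $\Delta$.
\end{proposition}
\begin{proof}
For each $a\in A$, write $\Delta(a)$, $a\otimes 1$ and $1\otimes a$ as limits of sequences of finite sums of terms $x\otimes y$, $\Delta(x)(1\otimes y)$ and $\Delta(x)(y\otimes 1)$ respectively. Call the countably many elements $x,y$ that occur the {\em witnesses} of $a$.

Let $B_0$ be the $C^*$-subalgebra generated by the given subset. Let $B_{n+1}$ be generated by $B_n$ and the witnesses of a countable dense subset of $B_n$. The closure $B$ of $\bigcup B_n$ is separable, and contains the witnesses of a dense set of its own elements. By (C2) we may regard the tensor powers of $B$ as closed subalgebras of those of $A$. Then $\Delta(B)\subseteq B\otimes B$ and condition \eqref{eq.dense} for $B$ follow by continuity, and coassociativity is inherited from $A$.
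\end{proof}

For co-wellpoweredness we identify the epimorphisms.

\begin{proposition}\label{prop.epi}
The epimorphisms of $\cstarqg$ are exactly the surjective morphisms.
\end{proposition}
\begin{proof}
Surjections are clearly epimorphisms. Conversely, let $f:A\to B$ be an epimorphism. The two canonical morphisms from $B$ to the pushout of $f$ with itself agree on $f(A)$, so they are equal. By Proposition~\ref{prop.ccolim} this pushout is also one of $C^*$-algebras. Hence {\em any} two $*$-homomorphisms from $B$ to a $C^*$-algebra that agree on $f(A)$ are equal.

Let $\varphi$ be a bounded functional on $B$ vanishing on $f(A)$, and write $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$ as in (C3). The subspace $H=\overline{\pi(f(A))\xi}$ contains $\xi$, is orthogonal to $\eta$, and is invariant under the $*$-algebra $\pi(f(A))$. So the reflection $s$, equal to $1$ on $H$ and $-1$ on $H^\perp$, commutes with $\pi(f(A))$. The representations $\pi$ and $s\pi(\cdot)s$ agree on $f(A)$, hence on $B$, and
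\[
\varphi(b)=\langle\pi(b)s\xi,s\eta\rangle=-\varphi(b)\qquad\text{for all }b\in B.
\]
Thus $\varphi=0$. As $f(A)$ is closed, the Hahn--Banach theorem gives $f(A)=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.cstar}]
Cocompleteness is Proposition~\ref{prop.ccolim}. The separable objects form a set up to isomorphism. They generate, since two morphisms that differ at an element differ on a separable subobject containing it, and Proposition~\ref{prop.sep} provides one. Finally, an epimorphism out of $A$ is onto by Proposition~\ref{prop.epi}. Its kernel therefore determines it up to isomorphism, including the comultiplication of its target, and the ideals of $A$ form a set.
\end{proof}

\begin{remark}\label{rem.zero}
The zero algebra is not discussed in \cite{Chi15}, but cocompleteness fails without it. Let $A=C^*_r(F_2)$, with the free generators $a,b$ group-like, and let $\sigma$ be the automorphism exchanging them. A morphism coequalizing $\sigma$ and $\id$ kills $a-b$. Since $A$ is simple \cite{Pow75}, its target is zero.
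\end{remark}

\section{Applications}\label{se.appl}

\subsection{Adjoints and limits}

The universal constructions of \cite[\S 4]{Chi15} rest on the following consequence, which is deduced as it is there.

\begin{corollary}
Every colimit-preserving functor from $\cqg$ or $\cstarqg$ to a locally small category has a right adjoint. In particular, both categories have all small limits.
\end{corollary}
\begin{proof}
The special adjoint functor theorem (dual to \cite[V.8]{ML98}) asserts the first statement for any SAFT category. Theorem~\ref{th.cstar} covers $\cstarqg$. Theorem~\ref{th.cqg} covers $\cqg$, because finitely presentable categories are co-wellpowered \cite[1.58]{AR94} and hence SAFT. Limits of shape $J$ in $\mathcal C$ are given by a right adjoint to the diagonal functor $\mathcal C\to\mathcal C^J$, which preserves colimits.
\end{proof}

\subsection{Presentability of \texorpdfstring{$\cstarqg$}{C*QG}}

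The separable objects yield more than Theorem~\ref{th.cstar} states. Define {\em $\aleph_1$-presentable} objects and categories as in Definition~\ref{def.pres}, using posets whose countable subsets have upper bounds. Many operator algebraic categories are known to have this property; see \cite{CT25} and its references.

\begin{proposition}
$\cstarqg$ is an $\aleph_1$-presentable category.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop.sep}, the separable $C^*$-subalgebras of an object that are compact quantum groups under $\Delta$ form a poset of the required kind. The object is their union, and hence their colimit. It remains to see that a separable object $P$ is $\aleph_1$-presentable.

Let $\iota_j:B_j\to B$ be a colimit over such a poset, with connecting maps $\iota_{kj}$. As in any inductive limit of $C^*$-algebras, $\bigcup\iota_j(B_j)$ is dense and $\|\iota_j(x)\|=\inf_{k\ge j}\|\iota_{kj}(x)\|$. Because countable sets of indices have upper bounds, the union is all of $B$, and the infimum is attained at a single $k$ for any countably many $x$. So if $E\subseteq B_j$ is a separable $C^*$-subalgebra, then after increasing $j$ and replacing $E$ by its image we may assume that $\iota_j$ is injective on $E$.

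Given a morphism $f:P\to B$, apply this to the $C^*$-algebra generated by lifts of a countable dense subset of $f(P)$. We obtain a $*$-homomorphism $g:P\to B_j$ with $\iota_jg=f$. Both $\Delta g$ and $(g\otimes g)\Delta$ take values in $E\otimes E$ for some separable $E\subseteq B_j$, and we may again assume that $\iota_j$ is injective on $E$. By (C2), $\iota_j\otimes\iota_j$ is injective on $E\otimes E$. It carries both maps to $\Delta f$, so they coincide and $g$ is a morphism. Likewise, two lifts of $f$ agree at a later stage, as one sees by moving them to a common $B_j$ and letting $E$ be generated by their ranges.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{VDW96}

\bibitem[AR94]{AR94}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally presentable and accessible categories}.
\newblock London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

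\bibitem[BKQ11]{BKQ11}
E.~B\'edos, S.~Kaliszewski, and J.~Quigg.
\newblock Reflective-coreflective equivalence.
\newblock {\em Theory Appl. Categ.}, 25:142--179, 2011.

\bibitem[Bla06]{Bla06}
B.~Blackadar.
\newblock {\em Operator algebras}.
\newblock Encyclopaedia of Mathematical Sciences 122, Springer, 2006.

\bibitem[Chi10]{Chi10}
A.~Chirvasitu.
\newblock On epimorphisms and monomorphisms of Hopf algebras.
\newblock {\em J. Algebra}, 323:1593--1606, 2010.

\bibitem[Chi14]{Chi14}
A.~Chirvasitu.
\newblock Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras.
\newblock {\em Algebra Number Theory}, 8:1179--1199, 2014. arXiv:1110.6701.

\bibitem[Chi15]{Chi15}
A.~Chirvasitu.
\newblock Categorical aspects of compact quantum groups.
\newblock {\em Appl. Categ. Structures}, 23(3):381--413, 2015. Section numbers refer to arXiv:1208.5193 (2012).

\bibitem[Chi23]{Chi23}
A.~Chirvasitu.
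\newblock Epimorphic quantum subgroups and coalgebra codominions.
\newblock arXiv:2302.12870, 2023.

\bibitem[Chi24]{Chi24}
A.~Chirvasitu.
\newblock Non-commutative ambits and equivariant compactifications.
\newblock {\em J. Noncommut. Geom.}, 18(2):567--603, 2024.

\bibitem[CT25]{CT25}
A.~Chirvasitu and I.~Thompson.
\newblock Local presentability and monadicity of forgetful functors for operator algebraic categories.
\newblock arXiv:2507.23152, 2025.

\bibitem[DK94]{DK94}
M.~S. Dijkhuizen and T.~H. Koornwinder.
\newblock CQG algebras: a direct algebraic approach to compact quantum groups.
\newblock {\em Lett. Math. Phys.}, 32(4):315--330, 1994.

\bibitem[HN95]{HN95}
K.~H. Hofmann and K.-H. Neeb.
\newblock Epimorphisms of $C^*$-algebras are surjective.
\newblock {\em Arch. Math.}, 65:134--137, 1995. arXiv:funct-an/9405003.

\bibitem[ML98]{ML98}
S.~Mac~Lane.
\newblock {\em Categories for the working mathematician}.
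\newblock Second edition, Springer, 1998.

\bibitem[MVD98]{MVD98}
A.~Maes and A.~Van~Daele.
\newblock Notes on compact quantum groups.
\newblock {\em Nieuw Arch. Wisk. (4)}, 16:73--112, 1998. arXiv:math/9803122.

\bibitem[Pow75]{Pow75}
R.~T. Powers.
\newblock Simplicity of the $C^*$-algebra associated with the free group on two generators.
\newblock {\em Duke Math. J.}, 42:151--156, 1975.

\bibitem[Rei70]{Rei70}
G.~A. Reid.
\newblock Epimorphisms and surjectivity.
\newblock {\em Invent. Math.}, 9:295--307, 1969/1970.

\bibitem[Swe69]{Swe69}
M.~E. Sweedler.
\newblock {\em Hopf algebras}.
\newblock W. A. Benjamin, 1969.

\bibitem[Tak02]{Tak02}
M.~Takesaki.
\newblock {\em Theory of operator algebras I}.
\newblock Encyclopaedia of Mathematical Sciences 124, Springer, 2002.

\bibitem[Tak71]{Tak71}
M.~Takeuchi.
\newblock Free Hopf algebras generated by coalgebras.
\newblock {\em J. Math. Soc. Japan}, 23:561--582, 1971.

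\bibitem[VDW96]{VDW96}
A.~Van~Daele and S.~Wang.
\newblock Universal quantum groups.
\newblock {\em Internat. J. Math.}, 7(2):255--263, 1996.

\bibitem[Wan95]{Wan95}
S.~Wang.
\newblock Free products of compact quantum groups.
\newblock {\em Comm. Math. Phys.}, 167(3):671--692, 1995.

\bibitem[Wor87]{Wor87}
S.~L. Woronowicz.
\newblock Compact matrix pseudogroups.
\newblock {\em Comm. Math. Phys.}, 111(4):613--665, 1987.

\bibitem[Wor98]{Wor98}
S.~L. Woronowicz.
\newblock Compact quantum groups.
\newblock In {\em Sym\'etries quantiques (Les Houches, 1995)}, pages 845--884. North-Holland, 1998.

\end{thebibliography}

\end{document}
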